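\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\cms}{\overline{\sM}}
\newcommand{\wlog}{\omega^{\log}}
\newcommand{\FZ}{\mathrm{FZ}}

\begin{document}

\title{A Projective Variety with Faber's Intersection Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closure in $\cms_{0,2g}$ of the locus of curves that map to $\PP^1$ with given ramification over $0$ and $\infty$ and odd ramification everywhere else. For general ramification data it is smooth and projective of dimension $g-2$. Its $\kappa$ classes have, up to an explicit constant, the intersection numbers of Faber's $\lambda_g\lambda_{g-1}$ evaluation on $\sM_g$. We determine the ring these classes generate and show that the tautological ring $R^*(\sM_g)$ is a quotient of it. Loci with higher ramification give complete families, of the largest possible dimension, of hyperelliptic curves of compact type whose components all have genus divisible by a given integer.
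\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g\geq 2$, and let $\Lambda=\Q[\kappa_1,\kappa_2,\ldots]$ be graded by $\deg\kappa_i=i$. The tautological ring $R^*(\sM_g)$ is the image of $\Lambda$ in the rational Chow ring of the moduli space of smooth genus $g$ curves over $\C$. Faber \cite{F99} conjectured that it behaves like the algebraic cohomology of a smooth projective variety of dimension $g-2$. Much of this is true. The ring vanishes above degree $g-2$ and has rank one in that degree \cite{L95,F99}, and the evaluation
\[
P\longmapsto\int_{\cms_g}\lambda_g\lambda_{g-1}\,P,\qquad P\in\Lambda_{g-2},
\]
is given by a closed formula, recalled in \eqref{eq:faber} below. Poincar\'e duality, however, fails for $g=25$ \cite{Pi26}.

It is natural to ask for a variety that accounts for the parts that hold. A complete subvariety of $\sM_g$ of dimension $g-2$ would do, but none is known for $g\geq4$. In this paper we find such a variety elsewhere, as a double ramification locus in genus \emph{zero}.

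Fix integers $a_1,\ldots,a_{2g}$ with sum zero. Their positive and negative parts are partitions $\alpha$ and $\beta$ of the same number. In positive genus, the curves that map to $\PP^1$ with profiles $\alpha$ and $\beta$ over $0$ and $\infty$ form the locus studied by Cavalieri, Marcus and Wise \cite{CMW}. In genus zero the map $f=\prod(z-p_i)^{a_i}$ always exists. We ask in addition that all ramification indices of $f$ over $\C^*$ be odd, and we write
\[
X\subset\cms_{0,2g}
\]
for the closure of the locus so defined. The classes $\kappa_i$ of $\cms_{0,2g}$, in the convention of Arbarello and Cornalba, restrict to $X$. Note that $\kappa_0=2g-2$ on both $\cms_{0,2g}$ and $\sM_g$.

\subsection{Statement of Theorems}

We take the vector $a=(a_i)$ to be general, that is, outside a proper Zariski closed subset. Cohomology has rational coefficients.

\begin{thm}\label{thm:numbers}
The locus $X$ is smooth and projective of pure dimension $g-2$. For every $P\in\Lambda_{g-2}$,
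\[
\int_{\cms_g}\lambda_g\lambda_{g-1}\,P=\frac{|B_{2g}|}{2^{3g-2}\,(2g)!}\int_X P .
\]
\end{thm}

The locus need not be connected. Its components all have the same class, so any one of them serves equally well after the constant is adjusted.

Our second theorem compares the two rings in all degrees. Let $K^*(X)$ be the image of $\Lambda$ in $H^{2*}(X)$.

\begin{thm}\label{thm:ring}\text{}
\begin{enumerate}
\item[(i)] For $0\leq d\leq g-2$, the dimension of $K^d(X)$ is the number of partitions of $d$ with at most $l=g-1-d$ parts.
\item[(ii)] A polynomial $P\in\Lambda_d$ vanishes on $X$ if and only if
\[
\int_{\cms_{g_1}\times\cdots\times\cms_{g_l}}P\bigl(\kappa^{(1)}+\cdots+\kappa^{(l)}\bigr)\prod_{i=1}^l\lambda^{(i)}_{g_i}\lambda^{(i)}_{g_i-1}=0
\]
for all $g_1,\ldots,g_l\geq2$ with $\sum(2g_i-2)=2g-2$. Here a superscript indicates the factor from which a class is pulled back.
\item[(iii)] The assignment $\kappa_i\mapsto\kappa_i$ defines a surjective ring homomorphism
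\[
K^*(X)\longrightarrow R^*(\sM_g),
\]
which is an isomorphism in degree $g-2$.
\end{enumerate}
\end{thm}

Thus the vanishing range, the top degree and the intersection numbers of $R^*(\sM_g)$ are all those of the $\kappa$ classes of one family of curves over a smooth projective base of dimension $g-2$.

The construction extends to ramification indices congruent to $1$ modulo any $r\geq2$. Taking double covers then gives complete families of curves. Let $H_g^{(k)}$ be the coarse moduli space of hyperelliptic curves of compact type and genus $g$ whose irreducible components all have genus divisible by $k$.

\begin{thm}\label{thm:hyp}
Let $k$ divide $g$. Every point of $H_g^{(k)}$ lies on a complete subvariety of dimension $g/k-1$ whose general member is a smooth curve. No complete subvariety of $H_g^{(k)}$ has larger dimension.
\end{thm}

These families miss the boundary divisors $\Delta_0,\Delta_1,\ldots,\Delta_{k-1}$ of $\cms_g$, and for fixed $k$ their dimension is linear in $g$. For $k=1$ they have codimension $g$ in the hyperelliptic locus. By contrast, Keel and Sadun \cite{KS} showed that $\sM_g^{ct}$ has no complete subvariety of codimension $g$ over $\C$ when $g\geq3$.

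\subsection{Residues and parity}

The geometry rests on one observation. The differential $df/f$ has residue $a_i$ at $p_i$. If no proper subsum of the $a_i$ vanishes, it also has a nonzero residue at every node of every degeneration, so its zeros never reach a special point. A component with $v$ special points then carries exactly $v-2$ zeros. On $X$ the zeros come in pairs, so $v$ is even. Hence $X$ misses about half of the boundary divisors of $\cms_{0,2g}$, and this is enough to determine its class. Spaces of genus zero differentials with fixed residues are known as isoresidual fibers; see Gendron and Tahar \cite{GT}.

\subsection{Genus zero models}

Genus zero has been used before to study $\kappa$ classes in higher genus. Goulden, Jackson and Vakil \cite{GJV} approach Faber's numbers through genus zero double Hurwitz numbers. The closest precedent for Theorem~\ref{thm:ring} is Pandharipande's theorem \cite{P12} that the $\kappa$ ring of $\cms_{0,2g+n}$ surjects onto that of $\sM^{ct}_{g,n}$. Our result is a counterpart for smooth curves: removing the separating nodes in genus $g$ corresponds to restricting from $\cms_{0,2g}$ to $X$.

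The partition count in Theorem~\ref{thm:ring}(i) is already known to bound the dimension of the tautological group from above. Pandharipande, Pixton and Zvonkine \cite{PPZ} derived this from $4$-spin relations. What is new here is a variety whose $\kappa$ ring has exactly these dimensions. Our proof of part (iii) uses Janda's idea \cite{J} that relations coming from a discriminant reduce, by working in codimension one, to the $3$-spin relations. The class of $X$ turns out to be one of the double factorial $\kappa$ polynomials considered by Kazarian and Norbury \cite{KN}.

\subsection{On the problem of the kernel}

We do not determine $R^*(\sM_g)$. The map in Theorem~\ref{thm:ring}(iii) has a kernel already for $g=5$ and $d=2$. The conjecture of Pandharipande and Pixton \cite[Conjecture~2]{PP} predicts that the kernel is spanned by the Faber--Zagier relations, and we prove no new case of it. Nor do we produce complete subvarieties of $\sM_g$ itself.

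Theorem~\ref{thm:numbers} does show that the Gorenstein quotient of $R^*(\sM_g)$ is $K^*(X)$ modulo the radical of the Poincar\'e pairing of $X$ restricted to $K^*(X)$. It would be interesting to read this radical off from the geometry of $X$.

\section{Differentials with divisible zeros}\label{sec:loci}

In this section we fix $r\geq2$ and $m\geq1$, and set $n=rm+2$. The locus $X$ of the introduction is the case $r=2$, $m=g-1$.

Let $A\subset\C^n$ be the hyperplane $\sum a_i=0$. Call $a\in A$ \emph{non-resonant} if $a_I=\sum_{i\in I}a_i$ is nonzero for every nonempty proper subset $I$. Let $B\subset\PP(A)$ be the open set of non-resonant vectors.

For a stable $n$-pointed curve $C$ of genus zero, put $\wlog_C=\omega_C(\sum p_i)$. Taking residues at the markings identifies $H^0(C,\wlog_C)$ with $A$. Write $\omega_a$ for the section corresponding to $a$. At a node that separates $I$ from its complement, $\omega_a$ has residues $\pm a_I$. For non-resonant $a$, the zero divisor of $\omega_a$ is therefore supported away from the nodes and markings. It has degree $v-2$ on a component with $v$ special points.

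\begin{defn}
For non-resonant $a$, let $X_r(a)\subset\cms_{0,n}$ be the set of curves on which every zero of $\omega_a$ has order divisible by $r$. Let $U_r\subset\cms_{0,n}$ be the set of curves on which $\wlog$ has degree divisible by $r$ on every component.
\end{defn}

The degree of $\wlog$ on the side of a node that carries the markings in $I$ is $|I|-1$. So $U_r$ is the complement of the boundary divisors with $|I|\not\equiv1\pmod r$, and in particular it is open. By the discussion above,
\begin{equation}\label{eq:inU}
X_r(a)\subset U_r .
\end{equation}

\begin{lem}\label{lem:upper}
Let $Y\subset U_r$ be a complete irreducible subvariety whose general member has $j$ nodes. Then $\dim Y\leq m-1-j$.
\end{lem}

\begin{proof}
The degrees of $\wlog$ on the components of a curve in $U_r$ are positive multiples of $r$ with sum $rm$. Hence $j\leq m-1$, which settles the case $\dim Y=0$.

Suppose $\dim Y>0$, and let $S$ be the open stratum containing the general point of $Y$. It is affine, so $Y$ meets $\overline S\smallsetminus S$. This is a divisor in the smooth variety $\overline S$, so the intersection has a component of dimension $\dim Y-1$. The general member of that component has at least $j+1$ nodes, and we conclude by induction on $\dim Y$.
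\end{proof}

\subsection{The universal family}

Let $\pi$ be the universal curve over $U_r$. For each $I\subset\{2,\ldots,n\}$ with $2\leq|I|\leq n-2$ and $|I|\equiv1\pmod r$, let $E_I$ be the divisor in the universal curve swept out by the side of the corresponding node that carries $I$. Set
\[
L=\sO\Bigl(mp_1-\sum_I\frac{|I|-1}{r}\,E_I\Bigr).
\]
On each fiber, $L$ has total degree $m$, and degree $(|I|-1)/r$ on the side of a node that carries $I$. Thus $L^{r}$ and $\wlog$ have the same multidegree on every fiber, and they differ by a line bundle pulled back from $U_r$.

On each fiber $L$ has positive degree on every component. It is therefore ample and globally generated, with $H^1=0$ and $h^0=m+1$. Let $\sX\to U_r$ be the bundle of lines in $\pi_*L$. It is smooth and irreducible of dimension $n-3+m$. Sending a section $s$ to the residues of $s^r$ defines a morphism
\[
\rho:\sX\longrightarrow\PP(A).
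\]
The line bundles $\rho^*\sO(1)$ and $\sO_{\sX}(r)$ differ by a pullback from $U_r$.

\begin{lem}\label{lem:proper}
The natural map $\rho^{-1}(B)\to\cms_{0,n}\times B$ is a closed immersion, and its image is $\{(C,a):C\in X_r(a)\}$. In particular $\rho$ is projective over $B$.
\end{lem}

\begin{proof}
Suppose the zero divisor of $\omega_a$ on $C$ is $rD$. Then $C\in U_r$, and $\sO_C(D)\cong L_C$ because the multidegrees agree. So there is exactly one line of sections $s$ with $s^r$ proportional to $\omega_a$. This identifies the image and shows that the map is injective.

The map is unramified. Indeed, it is a map over $U_r$ given on fibers by $s\mapsto s^r$, and multiplication by $rs^{r-1}$ is injective because $s$ vanishes on no component. It is also proper as a map to $U_r\times B$. Hence it is a closed immersion into $U_r\times B$.

It remains to see that the image is closed in $\cms_{0,n}\times B$. Take a family $(C,a)$ over a discrete valuation ring whose generic member lies in the image and whose special member has non-resonant $a$. The zero scheme of $\omega_a$ is a relative Cartier divisor in the locus where the family is smooth. It equals $rD$ generically, so it equals $r\overline D$, where $\overline D$ is the closure of $D$. Since $\overline D$ is Cartier, the special member lies in the image as well.
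\end{proof}

From now on $X_r(a)$ carries the scheme structure of the fiber $\rho^{-1}(a)$.

\begin{prop}\label{prop:family}\text{}
\begin{enumerate}
\item[(i)] Every point of $U_r$ lies on $X_r(a)$ for some non-resonant $a$.
\item[(ii)] For every non-resonant $a$, the scheme $X_r(a)$ is nonempty and projective of pure dimension $m-1$. Each of its components meets $\sM_{0,n}$.
\item[(iii)] For $a$ in a dense open subset $B'\subset B$, it is smooth and transverse to every boundary stratum.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C\in U_r$. We have $H^1(C,L^j)=0$ for all $j\geq0$, so Castelnuovo--Mumford regularity shows that
\[
\operatorname{Sym}^rH^0(C,L)\longrightarrow H^0(C,L^r)\cong A
\]
is surjective. The powers $s^r$ therefore span $A$. None of the finitely many linear forms $a_I$ vanishes on all of them, so $s^r$ is non-resonant for general $s$. This proves (i).

Every component of a fiber of $\rho$ has dimension at least $(n-3+m)-(n-2)=m-1$. Over $B$ these components are complete by Lemma~\ref{lem:proper}. By Lemma~\ref{lem:upper} they have dimension exactly $m-1$ and meet $\sM_{0,n}$. Some fiber over $B$ is nonempty by (i), so $\rho$ is dominant. Being proper over $B$, it is surjective there. This proves (ii).

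For (iii), apply generic smoothness to $\rho$ and to its restrictions to the preimages of the finitely many open strata, all of which are smooth.
\end{proof}

The class of $X_r(a)$ in $H^*(\cms_{0,n})$ does not depend on $a\in B'$. Since $\rho^{-1}(B')$ is irreducible, monodromy permutes the connected components of $X_r(a)$ transitively, and so they all have the same class.

Integer vectors are Zariski dense in $A$, so $a\in B'$ may be chosen integral. On a smooth curve we then have $\omega_a=df/f$, and a zero of order $j$ is a point of ramification index $j+1$ over $\C^*$. By (ii), the scheme $X_2(a)$ with $m=g-1$ is the locus $X$ of the introduction.

\section{Intersection numbers}\label{sec:numbers}

In Sections \ref{sec:numbers} to \ref{sec:compare} we take $r=2$. We write $X_m\subset\cms_{0,2m+2}$ for $X_2(a)$ with $a$ general. It has dimension $m-1$ and codimension $m$.

\subsection{Restriction to the boundary}

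\begin{lem}\label{lem:split}
Let $S=\prod_v\cms_{0,n_v}$ be a closed boundary stratum of $\cms_{0,2m+2}$. If some $n_v$ is odd, then $[X_m]|_S=0$. If $n_v=2m_v+2$ for all $v$, then
\[
[X_m]|_S=\bigotimes_v\,[X_{m_v}].
\]
Moreover, $X_1\subset\cms_{0,4}$ consists of two reduced points.
\end{lem}

\begin{proof}
In the first case $S$ is disjoint from $U_2$, and we use \eqref{eq:inU}. In the second case the intersection is transverse, and the condition defining $X_m$ is checked on each factor separately. The residues on a factor are the image of $a$ under a surjective linear map, so they are again general.

For the last claim, place four points at $0,1,t,\infty$ with residues $a_1,\ldots,a_4$. The zeros of $\omega_a$ are the roots of
\[
a_1(z-1)(z-t)+a_2z(z-t)+a_3z(z-1).
\]
Its discriminant in $z$ is a quadratic polynomial in $t$ with leading coefficient $(a_1+a_2)^2$. That polynomial takes the values $(a_1+a_3)^2$ and $(a_2+a_3)^2$ at $t=0$ and $t=1$, and has discriminant $16a_1a_2a_3a_4$. So it has two distinct roots in $\sM_{0,4}$.
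\end{proof}

\subsection{Generating functions}

For a power series
\[
Z(t)=1+Z_1t+Z_2t^2+\cdots=\exp\Bigl(-\sum_{k\geq1}z_kt^k\Bigr),
\]
set
\[
K(Z)=\exp\Bigl(\sum_{k\geq1}z_k\kappa_k\Bigr).
\]
Then $K(ZZ')=K(Z)K(Z')$, and $K(Z)$ restricts on a boundary stratum to the product of the classes $K(Z)$ of the factors. Give $Z_k$ degree $k$. Evaluation on $K(Z)$ identifies the linear functionals on $\Lambda_d$ with the homogeneous polynomials of degree $d$ in the $Z_k$.

For $k_1,\ldots,k_s\geq1$, let $\langle k_1,\ldots,k_s\rangle\in\Lambda$ be the pushforward of $\psi_1^{k_1+1}\cdots\psi_s^{k_s+1}$ along the map forgetting these $s$ points. These polynomials do not depend on the genus or on the number of remaining markings, and they span $\Lambda$. They are related to $K$ by the standard formula \cite{KMZ}
\begin{equation}\label{eq:brackets}
\langle k_1,\ldots,k_s\rangle=(-1)^s\,\frac{\partial^sK(Z)}{\partial Z_{k_1}\cdots\partial Z_{k_s}}\Big|_{Z=1}.
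\end{equation}
In genus zero, with $\sum k_i=j-1$, we have
\[
\int_{\cms_{0,j+2}}\langle k_1,\ldots,k_s\rangle=\frac{(j-1+s)!}{\prod(k_i+1)!}.
\]
By Lagrange inversion this is the formula of Kaufmann, Manin and Zagier \cite{KMZ}:
\begin{equation}\label{eq:KMZ}
V_j(Z):=\int_{\cms_{0,j+2}}K(Z)=j!\,[u^j]\,x(u),
\end{equation}
where $x(u)$ is the compositional inverse of $u(x)=\sum_{k\geq0}Z_kx^{k+1}/(k+1)!$, with $Z_0=1$.

\begin{prop}\label{prop:class}
Let $Z^\circ=\sum_{k\geq0}(-1)^k(2k-1)!!\,t^k$. Then $[X_m]$ is $2^m$ times the degree $m$ part of $K(Z^\circ)$.
\end{prop}

\begin{proof}
The homology of $\cms_{0,2m+2}$ is spanned by boundary strata \cite{K92}. It is therefore enough to pair both sides with a stratum $S$ of dimension $m$. Such a stratum has $m$ vertices, and $\sum(n_v-2)=2m$. By Lemma~\ref{lem:split}, $[X_m]\cdot S$ equals $2^m$ if every $n_v$ is $4$, and it vanishes otherwise.

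For $Z=Z^\circ$ we have $u(x)=\sqrt{1+2x}-1$, and so $x(u)=u+u^2/2$. Hence $V_1(Z^\circ)=V_2(Z^\circ)=1$, and $V_j(Z^\circ)=0$ for $j\geq3$. It follows that $\int_SK(Z^\circ)=\prod_vV_{n_v-2}(Z^\circ)$ equals $1$ if every $n_v$ is $4$, and it vanishes otherwise.
\end{proof}

\begin{prop}\label{prop:Am}
Let $v(u)$ be the compositional inverse of
\begin{equation}\label{eq:uv}
u(v)=\sum_{k\geq0}\frac{Z_k\,v^{2k+1}}{(2k+1)!!}.
\end{equation}
Then
\[
I_m(Z):=\int_{X_m}K(Z)=2^m(2m)!\;[u^{2m}]\,\frac{v(u)^2}{2}.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:class}, $I_m(Z)$ is $2^m$ times the part of $V_{2m}(ZZ^\circ)$ of degree $m-1$ in the $Z_k$. To extract this part, introduce a parameter $c$ and put
\[
q_c(v)=cv+\frac{v^2}{2},\qquad
u_c(v)=\sum_{k\geq0}Z_k\int_0^v\frac{(q_c(v)-q_c(w))^k}{k!}\,dw .
\]
The series $u_c(v)=v+O(v^2)$ is invertible over $\Q[c,Z_1,Z_2,\ldots]$. Let $\Phi(c,Z)$ be the coefficient of $u^{2m}$ when $q_c(v)$ is expanded in powers of $u=u_c(v)$.

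The series $u(x)$ attached to $ZZ^\circ$ in \eqref{eq:KMZ} is the sum over $k$ of $Z_k$ times the $k$-fold integral of $\sqrt{1+2x}-1$. Under the substitution $x=q_1(v)$ it becomes $u_1(v)$. Therefore
\[
V_{2m}(ZZ^\circ)=(2m)!\,\Phi(1,Z).
\]

Now give $u$, $v$ and $c$ weight $1$, and give $Z_k$ weight $-2k$. Then $\Phi$ is homogeneous of weight $2-2m$, so its terms of degree $e$ in the $Z_k$ carry the power $c^{2e+2-2m}$. The part of $\Phi(1,Z)$ of degree $m-1$ is thus $\Phi(0,Z)$. Finally $q_0=v^2/2$, and $u_0$ is the series \eqref{eq:uv} because
\[
\int_0^1(1-w^2)^k\,dw=\frac{2^kk!}{(2k+1)!!}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:numbers}}

The first assertion is contained in Proposition~\ref{prop:family}. Lagrange inversion turns Proposition~\ref{prop:Am} into
\begin{equation}\label{eq:lagrange}
I_m(Z)=2^m(2m-1)!\;[v^{2m-2}]\Bigl(\sum_{k\geq0}\frac{Z_kv^{2k}}{(2k+1)!!}\Bigr)^{-2m}.
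\end{equation}
Take $m=g-1$ and differentiate as in \eqref{eq:brackets}. For $\sum k_i=g-2$ we get
\begin{equation}\label{eq:Xnumbers}
\int_X\langle k_1,\ldots,k_s\rangle=2^{g-1}\,\frac{(2g-3+s)!}{\prod_i(2k_i+1)!!}.
\end{equation}
Faber's formula, proved through the Virasoro constraints \cite{GP,Gi}, reads
\begin{equation}\label{eq:faber}
\int_{\cms_g}\lambda_g\lambda_{g-1}\langle k_1,\ldots,k_s\rangle=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\cdot\frac{(2g-3+s)!}{\prod_i(2k_i+1)!!};
\end{equation}
see \cite[Section~0.3]{PP}. The brackets span $\Lambda_{g-2}$, so comparing \eqref{eq:Xnumbers} with \eqref{eq:faber} proves the theorem. \qed

\subsection{Consistency check: genus $3$}

Here $X$ is a curve in $\cms_{0,6}$. It misses the fifteen boundary divisors of type $2|4$, and it meets each of the ten divisors of type $3|3$ in $2\cdot2=4$ points. In the symmetric boundary expression for $\kappa_1$, the latter divisors have coefficient $4/5$. Hence $\int_X\kappa_1=32$, as \eqref{eq:Xnumbers} predicts. Theorem~\ref{thm:numbers} then gives the known value
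\[
\int_{\cms_3}\lambda_3\lambda_2\kappa_1=\frac{32}{42\cdot2^7\cdot6!}=\frac1{120960}.
\]

\section{The $\kappa$ ring of $X$}\label{sec:ring}

In this section we prove parts (i) and (ii) of Theorem~\ref{thm:ring}. We first show that vanishing on $X_m$ can be tested in the ambient space.

\begin{lem}\label{lem:deligne}
A class $\gamma\in H^*(\cms_{0,2m+2})$ restricts to zero on $X_m$ if and only if $\gamma\cdot[X_m]=0$.
\end{lem}

\begin{proof}
It suffices to show that the Poincar\'e pairing of $X_m$ is nondegenerate on the image of $H^*(\cms_{0,2m+2})$.

Over $B'$ the morphism $\rho$ is smooth and projective. Let $\overline\sX$ be a smooth projective compactification of $\sX$. By Deligne's theorems \cite[4.1.1, 4.2.6]{D}, the action of $\pi_1(B')$ on $H^*(X_m)$ is semisimple, and its invariants are the image of $H^*(\overline\sX)$. The pairing is invariant, so by semisimplicity it is nondegenerate on the invariants.

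We claim that the invariants come from $\cms_{0,2m+2}$. The image of $H^*(\overline\sX)$ in $H^*(\sX)$ is the lowest weight part. By the projective bundle formula, this part is generated by $c_1(\sO_\sX(1))$ and the lowest weight part of $H^*(U_2)$. The latter is the image of $H^*(\cms_{0,2m+2})$. Since $\rho^*\sO(1)$ is trivial on $X_m$, the restriction of $\sO_\sX(2)$ to $X_m$ is pulled back from $U_2$, and hence from $\cms_{0,2m+2}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}, parts (i) and (ii)]
Let $m=g-1$ and $P\in\Lambda_d$. By Lemma~\ref{lem:deligne}, $P$ vanishes on $X_m$ if and only if $\int_SP\cdot[X_m]=0$ for every boundary stratum $S$ of codimension $m-1-d$. Such a stratum has $l=m-d$ vertices. By Lemma~\ref{lem:split}, the functional it defines on $\Lambda_d$ is either zero or the polynomial
\begin{equation}\label{eq:products}
I_{m_1}(Z)\cdots I_{m_l}(Z),\qquad m_i\geq1,\quad m_1+\cdots+m_l=m .
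\end{equation}
Every product \eqref{eq:products} occurs, for instance from a chain of rational curves. So the dual of $K^d(X)$ is the span of these products.

By Theorem~\ref{thm:numbers} in genus $g_i=m_i+1$, the polynomial $I_{m_i}$ is a nonzero multiple of $\int_{\cms_{g_i}}\lambda_{g_i}\lambda_{g_i-1}K(Z)$. This gives (ii).

By \eqref{eq:lagrange}, $I_1=2$. For $j\geq2$, the polynomial $I_j$ is a nonzero multiple of $Z_{j-1}$ plus a polynomial in $Z_1,\ldots,Z_{j-2}$. Hence $I_2,I_3,\ldots$ are algebraically independent, and the products \eqref{eq:products} for distinct partitions of $m$ into $l$ parts are linearly independent. Subtracting $1$ from each part identifies these partitions with the partitions of $d$ into at most $l$ parts. This gives (i).
\end{proof}

\section{Comparison with the tautological ring}\label{sec:compare}

To prove Theorem~\ref{thm:ring}(iii), we show that every relation on $X$ is a combination of Faber--Zagier relations. We begin by recalling these. Put
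\[
\mathsf A(t)=\sum_{i\geq0}\frac{(6i)!}{(3i)!(2i)!}\,t^i,\qquad
\mathsf B(t)=\sum_{i\geq0}\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,t^i,
\]
and
\[
\Psi=(1+p_3t+p_6t^2+\cdots)\,\mathsf A(t)+(p_1+p_4t+p_7t^2+\cdots)\,\mathsf B(t).
\]
For a partition $\sigma$ with no part congruent to $2$ modulo $3$, let $\FZ_\sigma\in\Lambda_d$ be the coefficient of $p^\sigma$ in the degree $d$ part of $\Psi(0)^{2-2g}K(\Psi/\Psi(0))$.

\begin{thm}[{\cite[Theorem~1]{PP}}]\label{thm:FZ}
If $g-1-3d+|\sigma|$ is negative and even, then $\FZ_\sigma=0$ in $R^d(\sM_g)$.
\end{thm}

For the rest of the section, fix a linear functional $\ell$ on $\Lambda_d$ that kills all these relations. Extend it by zero to the other degrees. For a power series $Z$ with $Z(0)\neq0$, set
\[
F(Z)=Z(0)^{2-2g}\,\ell\bigl(K(Z/Z(0))\bigr).
\]
This depends only on $Z$ modulo $t^{d+1}$, and it satisfies
\begin{equation}\label{eq:homog}
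F\bigl(\lambda Z(\mu t)\bigr)=\lambda^{2-2g}\mu^d\,F(Z).
\end{equation}
Our goal is to show that $\ell(K(Z))$ is a combination of the products \eqref{eq:products}.

\subsection{Laplace expansions}

Let $p$ be a nondegenerate critical point of a holomorphic function $x(u)$. Let $\varphi=\sum_{k\geq0}\varphi_k(u)t^k$, with each $\varphi_k$ holomorphic near $p$. We write $[\varphi]_p\in\C[[t]]$ for the formal Laplace expansion at $p$ of
\[
\frac1{\sqrt{2\pi t}}\int e^{-(x(u)-x(p))/t}\,\varphi\,du .
\]
Its constant term is $\varphi_0(p)/\sqrt{x''(p)}$. The expansion is defined only up to sign, but $F$ does not see the sign.

The expansion depends only on the form $\varphi\,du$ and not on the coordinate. It also satisfies the rule of integration by parts
\begin{equation}\label{eq:parts}
[x'h]_p=t\,[h']_p .
\end{equation}
When $x'$ is a polynomial, Weierstrass division and \eqref{eq:parts} reduce any $\varphi$, order by order in $t$, to a polynomial in $u$ of degree less than $\deg x'$. This reduction is holomorphic in parameters.

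\begin{lem}\label{lem:A2}
Let $x$ and $\varphi$ depend holomorphically on a parameter $b$ in a complex manifold. Suppose that at $b=b_0$ the derivative $x'$ has a zero of order exactly two at which $\varphi_0$ does not vanish. Suppose also that this zero splits into distinct points $p_+$ and $p_-$ for general $b$. Then
\[
F([\varphi]_{p_+})+F([\varphi]_{p_-})
\]
extends holomorphically over $b_0$.
\end{lem}

\begin{proof}
By the versality of the cubic unfolding, there is a coordinate $w$, holomorphic in $b$, in which $x=w^3-3\delta(b)w$ up to an additive constant. By the reduction above we may take $\varphi=P(t)+Q(t)w$. By \eqref{eq:homog} we may take $P(0)=1$. It is now enough to show that the sum is holomorphic in $\delta$ and in the coefficients $P_k$, $Q_k$.

Write $\delta=\varepsilon^2$, so that $p_\pm=\pm\varepsilon$. The substitution $w=\varepsilon(1+6y)$ gives
\[
x-x(p_+)=216\,\varepsilon^3\,(y^2/2+y^3).
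\]
Expand the cubic term of the exponential and take Gaussian moments. With $\tau=t/(1728\,\varepsilon^3)$, the result is
\[
[1]_{p_+}=(6\varepsilon)^{-1/2}\mathsf A(\tau),\qquad
[w]_{p_+}=-\varepsilon\,(6\varepsilon)^{-1/2}\mathsf B(\tau).
\]
Thus $[\varphi]_{p_+}=(6\varepsilon)^{-1/2}\Psi(\tau)$, where
\[
p_{3k}=(1728\,\varepsilon^3)^kP_k,\qquad p_{3k+1}=-\varepsilon\,(1728\,\varepsilon^3)^kQ_k .
\]
By \eqref{eq:homog},
\[
F([\varphi]_{p_+})=(6\varepsilon)^{g-1}(1728\,\varepsilon^3)^{-d}\sum_\sigma\ell(\FZ_\sigma)\,p^\sigma ,
\]
and the series converges for $|\varepsilon Q_0|<1$. The term indexed by $\sigma$ carries the power $\varepsilon^{g-1-3d+|\sigma|}$.

The contribution of $p_-$ is obtained by changing the sign of $\varepsilon$. So odd powers of $\varepsilon$ cancel in the sum. The negative even powers vanish by the hypothesis on $\ell$.
\end{proof}

\subsection{Even potentials}

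For an even quartic, the contribution of the middle critical point is holomorphic by itself.

\begin{lem}\label{lem:A3}
Let $x=u^4+\varepsilon u^2/2$ and $\eta=\varepsilon+8u^2$, and let $\varphi=P(t)+Q(t)\eta$ with $P(0)\neq0$. Then $F([\varphi]_0)$ extends over $\varepsilon=0$ as a holomorphic function of $\varepsilon$ and of the coefficients $P_k$, $Q_k$.
\end{lem}

\begin{proof}
We may assume $P(0)=1$. Consider the larger family $u^4+\varepsilon u^2/2+\varepsilon'u$ with the same $\varphi$, for small $(\varepsilon,\varepsilon')$. Away from $\varepsilon=\varepsilon'=0$, at most two of its three critical points coincide. By Lemma~\ref{lem:A2}, the sum of $F([\varphi]_p)$ over all three is holomorphic off this set of codimension two. By Hartogs' theorem it is holomorphic everywhere. Setting $\varepsilon'=0$, we find that
\begin{equation}\label{eq:threesum}
F([\varphi]_0)+2F([\varphi]_p),\qquad p^2=-\varepsilon/4,
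\end{equation}
is holomorphic at $\varepsilon=0$.

To separate the two terms we compute them. Put $\tau=t/\varepsilon^2$ and
\[
\mathsf C(\tau)=\sum_{j\geq0}\frac{(4j-1)!!}{j!}\,\tau^j,\qquad
\mathsf D(\tau)=\sum_{j\geq0}\frac{(4j-1)!!}{j!}\,\frac{4j+1}{4j-1}\,\tau^j .
\]
At the origin, expanding $e^{-u^4/t}$ gives
\[
[1]_0=\varepsilon^{-1/2}\,\mathsf C(-\tau),\qquad
[\eta]_0=-\varepsilon\cdot\varepsilon^{-1/2}\,\mathsf D(-\tau).
\]
At $p$ we have $x''(p)=-2\varepsilon$. In the coordinate $y$ defined by $u^2=p^2(1+y)$, the exponential is exactly Gaussian, of variance $8\tau$. Moreover $du$ is proportional to $(1+y)^{-1/2}dy$, and $\eta=\varepsilon(1-2(1+y))$. The binomial series then give
\[
[1]_p=(-2\varepsilon)^{-1/2}\,\mathsf C(\tau),\qquad
[\eta]_p=\varepsilon\cdot(-2\varepsilon)^{-1/2}\,\mathsf D(\tau).
\]

Expand $F(P\mathsf C+Q\mathsf D)=\sum_\mu c_\mu\,\mu$ in monomials $\mu$ in $P_1,P_2,\ldots$ and $Q_0,Q_1,\ldots$. Let $|\mu|$ be the weight of $\mu$ when $P_k$ has weight $2k$ and $Q_k$ has weight $2k+1$. By \eqref{eq:homog},
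\begin{align*}
F([\varphi]_0)&=\sum_\mu\pm\,c_\mu\,\varepsilon^{g-1-2d+|\mu|}\,\mu,\\
F([\varphi]_p)&=(-2)^{g-1}\sum_\mu c_\mu\,\varepsilon^{g-1-2d+|\mu|}\,\mu,
\end{align*}
where the signs depend on $d$ and $\mu$. In \eqref{eq:threesum} the term indexed by $\mu$ therefore appears with the factor $\pm1\pm2^g$, which is never zero. Hence $c_\mu=0$ whenever $g-1-2d+|\mu|<0$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:poly}
Let $x=\sum_{j\geq1}e_ju^{2j}$ be an even polynomial of degree $2d+4$ with indeterminate coefficients. Then $F([1]_0)$ is a linear combination of the monomials $e_{m_1}\cdots e_{m_l}$ with $l=g-1-d$ and $\sum m_i=g-1$. It is zero if $l\leq0$.
\end{prop}

\begin{proof}
The series $[1]_0$ has constant term $(2e_1)^{-1/2}$. After division by this term, its coefficients lie in $\Q[e_1^{-1},e_2,e_3,\ldots]$. So $F([1]_0)$ lies in $\Q[e_1^{\pm1},e_2,e_3,\ldots]$.

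Rescaling $x$ and using \eqref{eq:homog} shows that it is homogeneous of degree $g-1-d$ in the $e_j$. Rescaling $u$ shows that it has weight $g-1$ when $e_j$ has weight $j$. It remains to exclude negative powers of $e_1$. For this it suffices to prove holomorphy near a point with $e_1=0$ and $e_2\neq0$.

At such a point $x$, viewed as a function of $u^2$, has a nondegenerate critical point at the origin. By the Morse lemma with parameters, $x=y^2+\text{const}$ for a coordinate $y$ on the $u^2$-line. Put $w=y-y(0)$ and $\varepsilon=4y(0)$. Since $x(0)=0$, we get $x=w^2+\varepsilon w/2$.

Now $w$ is $u^2$ times a unit. So $w=\tilde u^2$ for a coordinate $\tilde u$ that is odd in $u$ and holomorphic in the $e_j$. In this coordinate
\[
x=\tilde u^4+\varepsilon\tilde u^2/2,\qquad du=\varphi\,d\tilde u,
\]
with $\varphi$ even and $\varphi(0)\neq0$. The reduction by \eqref{eq:parts} preserves evenness. It therefore brings $\varphi$ to the form $P(t)+Q(t)\eta$, with holomorphic coefficients and $P(0)\neq0$. Lemma~\ref{lem:A3} now applies.
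\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}(iii)}

Let $Z=1+Z_1t+\cdots$ be any power series. Let $v(u)$ be the inverse of \eqref{eq:uv}, and take $x=v(u)^2/2$. Truncating $x$ in degree $2d+4$ does not change $[1]_0$ modulo $t^{d+1}$. Computing the Laplace expansion in the coordinate $v$ gives
\[
[1]_0=\frac1{\sqrt{2\pi t}}\int e^{-v^2/2t}\sum_{k\geq0}\frac{Z_kv^{2k}}{(2k-1)!!}\,dv=Z(t).
\]
By Proposition~\ref{prop:Am}, the coefficients of $x$ are $e_j=I_j(Z)/(2^j(2j)!)$. Proposition~\ref{prop:poly} thus expresses $\ell(K(Z))$ as a combination of the products \eqref{eq:products} with $m=g-1$. In particular $\ell=0$ when $d>g-2$.

It follows that $\ell$ kills every $P\in\Lambda_d$ that vanishes on $X$. This holds for every $\ell$ that kills the Faber--Zagier relations, so such a $P$ lies in their span. By Theorem~\ref{thm:FZ} it vanishes in $R^d(\sM_g)$. Hence the map $K^*(X)\to R^*(\sM_g)$ is well defined, and it is surjective by construction.

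In degree $g-2$ the source has dimension one by part (i), and the target is nonzero by \eqref{eq:faber}. So the map is an isomorphism in that degree. \qed

\section{Complete families of hyperelliptic curves}

Admissible double covers define a finite surjective morphism
\[
h:\cms_{0,2g+2}\longrightarrow\overline H_g
\]
onto the coarse moduli space of stable hyperelliptic curves; see \cite[Section~4]{CH}. A node that splits off an even number of markings produces a non-separating node. A node that splits off an odd number produces a separating node. If all nodes are of the second kind, then a component with $2j+2$ special points is covered by a smooth curve of genus $j\geq1$, and the cover is stable. Therefore
\[
h^{-1}\bigl(H_g^{(k)}\bigr)=U_{2k}.
\]

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Apply Section~\ref{sec:loci} with $r=2k$ and $m=g/k$, so that $n=2g+2$. By Proposition~\ref{prop:family}, every point of $U_{2k}$ lies on an irreducible component of some $X_{2k}(a)$. This component is complete of dimension $g/k-1$, is contained in $U_{2k}$, and meets $\sM_{0,n}$. Its image under the finite map $h$ is the required subvariety.

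Conversely, the preimage of a complete subvariety of $H_g^{(k)}$ is complete of the same dimension. By Lemma~\ref{lem:upper}, that dimension is at most $g/k-1$.
\end{proof}

For $k=1$ these subvarieties represent the top Hodge class.

\begin{prop}\label{prop:lambda}
On $\cms_{0,2g+2}$ we have $[X_g]=4^g\,h^*\lambda_g$.
\end{prop}

\begin{proof}
As in Proposition~\ref{prop:class}, we pair both sides with a stratum $S$ of dimension $g$. Unless every vertex is four-valent, $S$ is disjoint from $U_2$. In that case $h(S)\subset\Delta_0$, where $\lambda_g$ vanishes, and both pairings are zero.

Otherwise $S=(\cms_{0,4})^g$ parameterizes trees of $g$ curves of genus one, and $\lambda_g$ restricts to the product of their classes $\lambda_1$. The map from $\cms_{0,4}$ to the $j$-line has degree $6$, and $\lambda_1$ has degree $1/12$ on the $j$-line. Hence $h^*\lambda_g\cdot S=2^{-g}$, while $[X_g]\cdot S=2^g$ by Lemma~\ref{lem:split}.
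\end{proof}

\begin{rem}
For $g\geq3$, Theorem~\ref{thm:numbers} and Proposition~\ref{prop:lambda} together turn Faber's quadratic Hodge integrals in genus $g$ into linear hyperelliptic Hodge integrals in genus $g-1$:
\[
\int_{\cms_g}\lambda_g\lambda_{g-1}\,P=\frac{|B_{2g}|}{2^{g}\,(2g)!}\int_{\cms_{0,2g}}h^*\lambda_{g-1}\cdot P .
\]
On the right, $P$ is evaluated on the $\kappa$ classes of the pointed rational curve, not on those of its double cover.
\end{rem}

\end{document}
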